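\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\Mat}{\mathfrak{Mat}}
\newcommand{\G}{\mathfrak G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\K}{\mathfrak K}
\newcommand{\PP}{\mathfrak P}
\newcommand{\R}{\mathfrak R}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{qst}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Topologically coperfect rings, \\ perfect decompositions, and covers}
\author{Claude}
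\date{Autonomous unpublished manuscript}

\begin{abstract}
 We disprove the conjecture of Positselski and \v S\v tov\'\i\v cek on
topologically perfect topological rings, and answer in the negative
the related question of Angeleri H\"ugel and Saor\'\i n.
 An $\aleph_1$-generated module can be $\Sigma$-coperfect over its
endomorphism ring without having any indecomposable decomposition.
 The conjecture does hold for all rings with a base of open two-sided
ideals: every pro-perfect ring is topologically perfect.
 For a right linear topological ring with a base of neighborhoods of
zero of infinite cardinality~$\lambda$, topological perfectness can be
tested on direct limits of size at most~$\lambda$, and this bound is
optimal at every successor cardinal.
 Finally, we prove in ZFC that a module $M$ has a perfect decomposition
whenever the class $\Add(M)$ is covering.
 So the Enochs conjecture is true for all classes of this form.
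\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 A ring is \emph{left perfect} if its left modules have projective covers.
 By Bass' Theorem~P \cite{Bas}, this property of arbitrarily large
modules is decided by countable data.
 It is enough that the direct limits of sequences of free modules of
rank one be projective, or that descending chains of principal right
ideals terminate.

 Positselski and \v S\v tov\'\i\v cek~\cite{PS} extended much of Bass'
theorem to complete, separated topological rings $\R$ with a right
linear topology.
 They proved that all left $\R$-contramodules have projective covers
exactly when all the flat ones are projective, and described
the structure of such rings, called \emph{topologically left perfect}.
 The two countable conditions remained outside of their theorem.
 They conjectured~\cite[Conjecture~14.3]{PS} that topological
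perfectness follows from projectivity of the Bass flat contramodules,
and even from the descending chain condition on cyclic discrete right
modules (\emph{topological right coperfectness}).
 They also showed that the conjecture amounts to a positive answer to
a question of Angeleri H\"ugel and
Saor\'\i n~\cite[Section~2, Question~1]{AS}.

\begin{qst} \label{as-question}
 Must a module that is\/ $\Sigma$-coperfect over its endomorphism ring
have a perfect decomposition?
\end{qst}

 The conjecture was known for rings with a countable base of
neighborhoods of zero, for topologically right coherent
rings~\cite[Theorems~14.8 and~14.12]{PS}, and for the four classes of
rings studied in~\cite{Ppp}, which include the commutative ones.

\smallskip

 We show that the conjecture fails at both of its steps.
 The points and lines of an affine plane of cardinality~$\aleph_1$ give
rise to a topologically right coperfect ring which has a nonprojective
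Bass flat contramodule (Theorem~\ref{plane}).
 This ring is primitive and von~Neumann regular.
 It is the endomorphism ring of an $\aleph_1$-generated module, which
answers Question~\ref{as-question} in the negative.
 No countably generated counterexample
exists~\cite[Theorem~12.2]{PS}.

 Projectivity of the Bass flat contramodules does not imply topological
perfectness either, and no fixed cardinal can take the place
of~$\aleph_0$ here.
 The right bound is the size of the topology.
 If $\R$ has a base of neighborhoods of zero of infinite
cardinality~$\lambda$, it suffices to test direct limits of size at
most~$\lambda$ (Theorem~\ref{weight}).
 For a base of cardinality~$\lambda^+$ this does not suffice, whatever
$\lambda$ may be (Theorem~\ref{grid}).

 These phenomena are confined to one-sided topologies.
 A topological ring is \emph{pro-perfect} if it has a base of open
two-sided ideals with left perfect quotient rings.
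 Positselski~\cite{Ppp} proved that such a ring is topologically left
perfect if it is commutative, or has a countable base, or has only
finitely many semisimple discrete quotients.
 The general case was left open there because of uncountable projective
limits.
 We prove it in Theorem~\ref{properfect}.
 Both positive results rest on a criterion in terms of elements of rank
one (Theorem~\ref{criterion}), which also shows that one of the three
conditions defining topological perfectness is redundant.

\smallskip

 The introduction to~\cite{PS} points to a second problem, the following
case of the Enochs conjecture.

\begin{qst} \label{enochs-question}
 If the class\/ $\Add(M)$ is covering, is it closed under direct limits?
\end{qst}

 Special cases were obtained by contramodule methods in~\cite{BP,BPS}.
 \v Saroch~\cite{Sar} gave a positive answer for direct sums of
$\aleph_n$-generated modules with a fixed $n<\omega$, and for all
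modules under a hypothesis on nonreflecting stationary sets; see
also~\cite{CP}.
 He asked whether that hypothesis can be removed.
 We remove it in Theorem~\ref{enochs}, using the same tree module
as~\cite{Sar} and a different argument about its cover.
 This should be compared with the recent counterexample of
Zhang~\cite{Zh} to the Enochs conjecture for general classes, which
assumes that there are no measurable cardinals.

 All our results are theorems of ZFC.
 The resulting characterizations of topologically perfect rings are
collected in Section~\ref{summary-secn}.

\Section{Preliminaries on Topological Perfectness}

 We follow the terminology of~\cite{PS}.
 Throughout, a \emph{topological ring} is associative, unital, complete,
and separated, and has a base of neighborhoods of zero formed by open
right ideals.
 Its \emph{weight} is the least infinite cardinal~$\lambda$ for which
there is such a base of cardinality at most~$\lambda$.

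 A \emph{discrete module} is a right $\R$-module whose elements have open
annihilators.
 A module is \emph{coperfect} if its descending chains of cyclic
submodules terminate, and \emph{$\Sigma$-coperfect} if the direct sum of
countably many copies of it is coperfect.
 The elements annihilating all simple discrete modules form a closed
two-sided ideal $\HH=\HH(\R)$, the \emph{topological Jacobson radical}.

 For a set $T$, the free left contramodule $\R[[T]]$ consists of
the $T$-indexed families in $\R$ converging to zero.
 Left contramodules are the modules over the monad $T\mapsto\R[[T]]$,
and the projective ones are the direct summands of the free ones.
 For a discrete module $N$, the contratensor product $N\ocn_\R{-}$
preserves colimits, and $N\ocn_\R\R[[T]]=N^{(T)}$.
 A \emph{Bass flat contramodule} is the direct limit of a sequence
$\R\to\R\to\R\to\dotsb$.

 The ring $\R$ is \emph{topologically left perfect} if three conditions
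hold.
 First, $\HH$ is \emph{topologically left T-nilpotent}: one has
$h_1\dotsm h_n\to0$ for every sequence $h_n\in\HH$.
 Second, $\R/\HH$ is \emph{topologically semisimple}: in the quotient
topology, it is a product of rings of row-finite matrices over division
rings.
 Third, $\HH$ is \emph{strongly closed}, which adds the requirement that
zero-convergent families lift from $\R/\HH$ to~$\R$.
 Over a topologically semisimple ring, all discrete modules are
semisimple, and the simple ones are the spaces of finitely supported
rows for the various factors~\cite[Theorem~6.2 and Remark~6.4]{PS}.

 We keep the labels of~\cite[Section~14]{PS} for the following
conditions:
\begin{itemize}
\item[(i)] every flat left contramodule has a projective cover;
\item[(ii)] every left contramodule has a projective cover;
\item[(iii)] every flat left contramodule is projective;
\item[(iii$'$)] direct limits of projective left contramodules are
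projective;
\item[(iv)] $\R$ is topologically left perfect;
\item[(i$^\flat$)] every Bass flat contramodule has a projective cover;
\item[(iii$^\flat$)] every Bass flat contramodule is projective;
\item[(v)] every discrete module is coperfect;
\item[(vi)] $\R/\I$ is left perfect for every open two-sided ideal~$\I$.
\end{itemize}

\begin{thm}[{\cite[Theorems~14.1 and~14.4]{PS}}] \label{known}
 Conditions \textup{(i), (ii), (iii), (iii$'$)}, and~\textup{(iv)} are
equivalent, and
$$
 \textup{(iv)}\Longrightarrow\textup{(i$^\flat$)}\Longleftrightarrow
 \textup{(iii$^\flat$)}\Longrightarrow\textup{(v)}\Longrightarrow
 \textup{(vi)}.
$$
\end{thm}

 The conjecture of~\cite{PS} says that (v) implies~(iv).

 For a left module $M$ over a ring $A$, the ring $\End_A(M)^\rop$ acts on
$M$ on the right.
 It is a topological ring in the \emph{finite topology}, whose base is
formed by the annihilators of finite subsets of~$M$.
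 The class $\Add(M)$ consists of the direct summands of direct sums of
copies of~$M$.
 A decomposition $M\cong\bigoplus_zM_z$ into nonzero modules is
\emph{perfect} if, for any sequence of nonisomorphisms
$M_{z_1}\to M_{z_2}\to\dotsb$, every element of $M_{z_1}$ goes to zero
after finitely many steps.

\begin{thm} \label{dictionary}
\textup{(a)} Let\/ $\R$ be a topological ring, and put
$M=\bigoplus_\I\R/\I$, where\/ $\I$ runs over a base of open right
ideals.
 Then\/ $\R\cong\End_A(M)^\rop$ as a topological ring, where
$A=\End_\R(M)$.

 In the remaining parts, $M$ is any left module over any ring $A$,
and\/ $\R=\End_A(M)^\rop$.

\textup{(b)} $M$ has a perfect decomposition if and only if\/ $\R$
satisfies~\textup{(iv)}.

\textup{(c)} $M$ is\/ $\Sigma$-coperfect over\/ $\R$ if and only if\/
$\R$ satisfies~\textup{(v)}.

\textup{(d)} Let\/ $\Lambda$ be a directed poset.
 Projective left\/ $\R$-contramodules are closed under\/
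$\Lambda$-indexed direct limits if and only if the epimorphism\/
$\bigoplus_iN_i\to\varinjlim_iN_i$ splits for every diagram
$(N_i)_{i\in\Lambda}$ in\/ $\Add(M)$.
\end{thm}

\begin{proof}
 All of this is in~\cite{PS}.
 See Corollary~4.4 and Remark~4.5 for~(a), Theorem~10.4 for~(b),
Lemma~12.3 for~(c), and Corollaries~9.3 and~9.9 for~(d).
\end{proof}

\Section{Elements of Rank One}

 One of Bass' characterizations of perfect rings combines nonvanishing of
socles with a condition on idempotents.
 In this section we prove a topological counterpart.
 In contrast with the definition of topological semiperfectness
in~\cite{PS2}, it involves no convergent families and can be checked
for one simple module at a time.

 A simple discrete module $S$ is a left vector space over the division
ring $\End_\R(S)$.
 We say that $a\in\R$ has \emph{rank one at~$S$} if the subspace $Sa$ is
one-dimensional and $Ta=0$ for all simple discrete modules
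$T\not\cong S$.

\begin{lem} \label{rank-lemma}
 Let $S$ be a simple discrete module.

\textup{(a)} Let $s\in S$ and $a\in\R$ satisfy $sa\ne0$.
 Assume that the submodule $(sa,ta)\R\subset S\oplus T$ is simple for
every simple discrete module $T$ and every $t\in T$.
 Then $a$ has rank one at~$S$.

\textup{(b)} If $e\in\R$ is an idempotent such that $Se\ne0$ and $e\R e$
is a local ring, then $e$ has rank one at~$S$.
\end{lem}

\begin{proof}
 Part~(a): the submodule in question is the graph of a homomorphism
$S\to T$ taking $sa$ to~$ta$.
 So $ta=0$ if $T\not\cong S$, and $ta\in\End_\R(S)\,sa$ if $T=S$.

 Part~(b): choose $s\in S$ with $se\ne0$.
 Suppose that $(se,te)\R$ is not simple.
 Then it equals $S\oplus T$, so $te\ne0$ and $(se,te)r=(se,0)$ for
some~$r$.
 The element $ere$ annihilates~$te$, and $e-ere$ annihilates~$se$.
 Neither is invertible in $e\R e$, which contradicts locality.
 Hence~(a) applies.
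\end{proof}

\begin{thm} \label{criterion}
 For a topological ring\/ $\R$, the following conditions are equivalent:
\begin{enumerate}
\item $\R$ is topologically left perfect;
\item $\HH$ is topologically left T-nilpotent and\/ $\R/\HH$ is
topologically semisimple;
\item every nonzero discrete module has a simple submodule, and for every
simple discrete module $S$ there is an element of\/ $\R$ of rank one
at~$S$.
\end{enumerate}
\end{thm}

\begin{proof}
 (1)\,$\Longrightarrow$\,(2) holds by definition.

 (2)\,$\Longrightarrow$\,(3)
 By T-nilpotence, a nonzero discrete module contains a nonzero element
annihilated by~$\HH$.
 This element generates a discrete $\R/\HH$-module, which is semisimple.
 Any preimage in $\R$ of a diagonal matrix unit in the factor of
$\R/\HH$ corresponding to $S$ has rank one at~$S$.

 (3)\,$\Longrightarrow$\,(1)
 Every discrete module $N$ is exhausted by its transfinite socle series.
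 For $0\ne n\in N$, the first term of this series containing~$n$ has
a successor index, and $n\HH$ lies in the preceding term.
 Applying this repeatedly to the coset of~$1$ in $\R/\I$, for an open
right ideal~$\I$, we see that $\HH$ is topologically left T-nilpotent.

 Let $(S_x)_{x\in X}$ represent the isomorphism classes of simple
discrete modules, and put $\Delta_x=\End_\R(S_x)$.
 Let $a$ have rank one at~$S_x$.
 Choose $s_x\in S_x$ with $s_xa\ne0$ and $r\in\R$ with $s_xar=s_x$.
 Then $ar$ acts on $S_x$ as a projection onto the line $\Delta_xs_x$, and
it annihilates the other simple modules.
 Thus $(ar)^2-ar\in\HH$.
 Idempotents lift modulo any closed two-sided ideal consisting of
topologically nilpotent elements~\cite[Lemma~8.1]{PS}.
 So there is an idempotent $e_x\in ar+\HH$.

 Choose elements $r_z\in\R$, \,$z\in Z_x$, such that the vectors $s_xr_z$
form a basis of $S_x$ over~$\Delta_x$.
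 For every discrete module $N$, consider the map of abelian groups
$$
 \theta_N\colon\bigoplus\nolimits_{x\in X}\bigoplus\nolimits_{z\in Z_x}
 Ne_x\rarrow N,\qquad (n_z)\longmapsto\sum\nolimits_z n_zr_z.
$$
 This is a natural transformation between two exact functors preserving
direct limits.
 By construction, it is bijective for simple~$N$.
 Every discrete module is the union of a continuous well-ordered chain
with simple successive quotients.
 By transfinite induction, $\theta_N$ is always bijective.

 Write $\R=\End_A(M)^\rop$, using Theorem~\ref{dictionary}(a).
 Then $M$ is a discrete module, and $\theta_M$ is $A$-linear.
 So $M$ is isomorphic to a direct sum of copies of the nonzero
$A$-modules~$Me_x$.
 The morphisms $Me_x\to Me_y$ are the elements of $e_x\R e_y$.
 We claim that all the nonisomorphisms among them belong to~$\HH$.

 If $x\ne y$, then $e_x\R e_y$ annihilates every simple discrete module,
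so it lies in~$\HH$.
 If $u\in e_x\R e_x$ and $u\notin\HH$, then $s_xu\ne0$.
 Hence $s_xuv=s_x$ for some $v\in e_x\R e_x$.
 The elements $u$ and~$v$ act on the line $\Delta_xs_x$ by mutually
inverse maps, so $uv$ and $vu$ belong to $e_x+e_x\HH e_x$.
 They are invertible in $e_x\R e_x$ by the geometric series, and
therefore so is~$u$.

 The claim and the T-nilpotence of $\HH$ show that our decomposition of
$M$ is perfect.
 It remains to apply Theorem~\ref{dictionary}(b).
\end{proof}

\Section{Pro-Perfect Rings are Topologically Perfect}

 In this section we prove the conjecture for two-sided linear topologies.
 Uncountable projective limits cause no trouble, because all
the constructions that we perform in the discrete quotient rings are
canonical.
 The first one is a standard form of Fitting's lemma.

\begin{lem} \label{fitting}
 Let $Q$ be a left perfect ring and $a\in Q$.
 Then there is a unique idempotent $f\in Q$ commuting with~$a$ such that
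$af$ is invertible in $fQf$ and $a(1-f)$ is nilpotent.
 It belongs to $aQ\cap Qa$.
\end{lem}

\begin{proof}
 The chain $(b^nQ)_{n\ge1}$ terminates for every $b\in Q$ \cite{Bas}.
 By Dischinger's theorem~\cite{Dis}, this property of a ring is
left-right symmetric.
 So $a^nQ=a^{2n}Q$ and $Qa^n=Qa^{2n}$ for large~$n$, whence
$Q=a^nQ\oplus\{q\mid a^nq=0\}$.
 Left multiplication by~$a$ is bijective on the first summand and
nilpotent on the second.
 An idempotent has the required properties exactly when $fQ$ and $(1-f)Q$
are these two summands.
 The last assertion follows from the invertibility of $af=fa$ in~$fQf$.
\end{proof}

\begin{thm} \label{properfect}
 Assume that open two-sided ideals form a base of neighborhoods of zero
in\/~$\R$.
 Then \textup{(vi)} implies~\textup{(iv)}.
\end{thm}

\begin{proof}
 In this proof, $\I$ ranges over the open two-sided ideals.
 A cyclic discrete module is a right module over one of the left perfect
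rings $\R/\I$.
 If it is nonzero, it has a simple submodule~\cite{Bas}.
 By Theorem~\ref{criterion} and Lemma~\ref{rank-lemma}(b), it suffices to
find, for a simple discrete module $S$, an idempotent~$e$ such that
$Se\ne0$ and $e\R e$ is local.

 Order the idempotents by the rule $e\le e'$ if $e=ee'=e'e$.
 Let $C$ be a nonempty chain of idempotents of $\R$, none of which
annihilates~$S$.
 The descending chain condition on principal right ideals shows that
the image of $C$ in $\R/\I$ has a least element~$e_\I$.
 These least elements are compatible with the transition maps.
 So they define an idempotent of $\R=\varprojlim\R/\I$, which is a lower
bound for~$C$.
 It acts on $S$ in the same way as some member of $C$ does, since $S\I=0$
for some~$\I$.
 By Zorn's lemma, there is a minimal idempotent~$e$ with $Se\ne0$.

 If $f\le e$ is an idempotent, then $Sf\ne0$ or $S(e-f)\ne0$.
 Hence $f=e$ or $f=0$.
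 Now let $a\in e\R e$.
 By uniqueness, the idempotents attached by Lemma~\ref{fitting} to
the images of~$a$ in the rings $\R/\I$ are compatible.
 They define an idempotent $f\in\R$, and $f\le e$ by the last assertion
of the lemma.
 If $f=e$, then $a$ is invertible in each of the rings $e(\R/\I)e$.
 If $f=0$, then $a$ is nilpotent in each of them, so $e-a$ is invertible
in each of them.
 Thus $a$ or $e-a$ is invertible in their projective limit $e\R e$, and
this ring is local.
\end{proof}

\Section{Direct Limits of Bounded Size}

 For an infinite cardinal~$\lambda$, consider the following condition,
which lies between (iii$'$) and~(iii$^\flat$):
\begin{itemize}
\item[(iii$_\lambda$)] projective left $\R$-contramodules are closed under
direct limits indexed by directed posets of cardinality at
most~$\lambda$.
\end{itemize}
 We first show that it implies~(iv) once $\lambda$ reaches the weight
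of~$\R$.
 The argument is similar in spirit to the construction of indecomposable
pure-injective modules from maximal pp-types~\cite{Zie}.

\begin{thm} \label{weight}
 A topological ring of weight at most~$\lambda$ satisfying
\textup{(iii$_\lambda$)} is topologically left perfect.
 It is enough to assume \textup{(iii$_\lambda$)} for diagrams indexed by
limit ordinals $\delta\le\lambda$.
\end{thm}

\begin{proof}
 Condition~(iii$^\flat$) holds, and hence so does~(v).
 In particular, nonzero discrete modules have simple submodules.
 Given a simple discrete module $S$, we will construct an element of
rank one at~$S$.

 Fix $0\ne s\in S$ and a base of open right ideals
$(\I_\alpha)_{\alpha<\lambda}$.
 Let $\G$ be a projective contramodule and $g\in\G$.
 Presenting $\G$ as a direct summand of a free contramodule, one sees
that $s\ot g\ne0$ in $S\ocn_\R\G$ if and only if $s\phi(g)\ne0$ for some
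morphism $\phi\colon\G\to\R$.

 We construct a direct system of projective contramodules
$(\G_\alpha)_{\alpha\le\lambda}$ with compatible elements
$g_\alpha\in\G_\alpha$ such that $s\ot g_\alpha\ne0$.
 Put $\G_0=\R$ and $g_0=1$.
 Given $(\G_\alpha,g_\alpha)$, consider all the morphisms
$\phi\colon\G_\alpha\to\R$ with $s\phi(g_\alpha)\ne0$.
 By~(v), we can choose one for which the cyclic submodule
$$
 (\phi(g_\alpha)\R+\I_\alpha)/\I_\alpha\,\subset\,\R/\I_\alpha
$$
is minimal.
 Use it as the transition map to $\G_{\alpha+1}=\R$, and put
$g_{\alpha+1}=\phi(g_\alpha)$.
 At a limit ordinal~$\delta$, take the direct limit.
 It is projective by assumption, and $s\ot g_\delta\ne0$ because
$S\ocn_\R{-}$ preserves direct limits.

 Choose $\psi\colon\G_\lambda\to\R$ such that $a=\psi(g_\lambda)$
satisfies $sa\ne0$.
 Let $r\in\R$ be any element with $sar\ne0$.
 The endomorphisms of the contramodule $\R$ are the right
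multiplications.
 So, for every~$\alpha$, the element $ar$ belongs to $g_{\alpha+1}\R$ and
is the image of~$g_\alpha$ under a morphism $\G_\alpha\to\R$.
 By minimality, $ar\R+\I_\alpha=g_{\alpha+1}\R+\I_\alpha$.
 This applies to $r=1$ as well, so
\begin{equation} \label{minimal}
 ar\R+\I_\alpha=a\R+\I_\alpha
 \qquad\text{whenever $sar\ne0$ and $\alpha<\lambda$.}
\end{equation}

 Let $t$ be an element of a simple discrete module~$T$.
 The semisimple module $C=(sa,ta)\R$ projects onto~$S$.
 So it has a simple submodule generated by an element $(s,t)ar$ with
$sar\ne0$.
 Applying~\eqref{minimal} to an ideal $\I_\alpha$ annihilating $(s,t)$, we
find that this submodule is the whole of~$C$.
 By Lemma~\ref{rank-lemma}(a), $a$ has rank one at $S$, and
Theorem~\ref{criterion} finishes the proof.
\end{proof}

 The next lemma will allow us to verify (iii$_\lambda$) for a ring which
is not topologically left perfect.

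\begin{lem} \label{local-lemma}
 Assume that
\begin{enumerate}
\item every zero-convergent family in\/ $\R$ has at most~$\lambda$
nonzero members;
\item every subset of\/ $\R$ of cardinality at most~$\lambda$ lies in
a closed subring which is topologically left perfect in the induced
topology.
\end{enumerate}
 Then\/ $\R$ satisfies~\textup{(iii$_\lambda$)}.
\end{lem}

\begin{proof}
 Write $\R=\End_A(M)^\rop$, and let morphisms act on the right.
 Both the morphisms $M^{(T)}\to M^{(T')}$ and the morphisms
$\R[[T]]\to\R[[T']]$ are given by the $T\times T'$ matrices over $\R$
with zero-convergent rows, and they compose by matrix multiplication.
 Let $(N_i)_{i\in\Lambda}$ be a direct system in $\Add(M)$ with
$|\Lambda|\le\lambda$ and with direct limit~$L$.
 By Theorem~\ref{dictionary}(d), we need to split the epimorphism
$\pi\colon\bigoplus_iN_i\to L$.

 Realize $N_i$ as a direct summand of $M^{(T_i)}$, and let $T$ be
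the disjoint union of the sets~$T_i$.
 For $i\le j$, let $u_{ij}$ be the matrix of the composition
$M^{(T_i)}\to N_i\to N_j\to M^{(T_j)}$.
 Then $u_{ij}u_{jl}=u_{il}$.
 Conversely, any system of matrices with zero-convergent rows satisfying
these equations defines a diagram, formed by the images of
the idempotents~$u_{ii}$.
 Its direct limit is the cokernel of the morphism
$$
 d\colon\bigoplus\nolimits_{i\le j}M^{(T_i)}\rarrow M^{(T)}
$$
with the components $m\mapsto m-mu_{ij}$.

 Suppose first that $|T|\le\lambda$.
 By~(2), the entries of all the matrices~$u_{ij}$ lie in a topologically
left perfect closed subring~$\R'$.
 The same matrices define a diagram of projective $\R'$-contramodules,
whose direct limit is the cokernel of the same matrix~$d$.
 This cokernel is projective by Theorem~\ref{known}.
 So the image of~$d$ is a projective direct summand, and $dhd=d$ for some
matrix~$h$ over $\R'$ with zero-convergent rows.
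 Read as an equation on morphisms of $A$-modules, this shows that
$M^{(T)}\to L$ splits.
 The latter map factors through~$\pi$, so $\pi$ splits too.

 The general case follows by a Kaplansky-type filtration.
 Call $U\subset T$ \emph{stable} if the $(t,t')$-entries of
the matrices~$u_{ij}$ vanish for $t\in U$ and $t'\notin U$.
 Unions of stable sets are stable.
 By~(1), every element of $T$ lies in a stable set of cardinality at
most~$\lambda$.
 So $T$ is the union of a continuous well-ordered chain of stable sets
$U_\beta$ with $U_0=\varnothing$ and
$|U_{\beta+1}\setminus U_\beta|\le\lambda$.

 The submatrices of~$u_{ij}$ indexed by $U_\beta$ and by
$U_{\beta+1}\setminus U_\beta$ define diagrams $N^\beta$ and $Q^\beta$,
respectively.
 The sequence of diagrams
$$
 0\rarrow N^\beta\rarrow N^{\beta+1}\rarrow Q^\beta\rarrow0
$$
is termwise split exact, being termwise a direct summand of a split
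exact sequence.
 Direct limits of modules are exact, so the modules
$L_\beta=\varinjlim N^\beta$ form a continuous filtration of $L$ with
$L_{\beta+1}/L_\beta=\varinjlim Q^\beta$.
 By the first case, $\bigoplus_iQ_i^\beta\to L_{\beta+1}/L_\beta$ has
a section.
 Lift it to a morphism
$L_{\beta+1}/L_\beta\to\bigoplus_iN_i^{\beta+1}$.
 Its composition with~$\pi$ is a section of
$L_{\beta+1}\to L_{\beta+1}/L_\beta$.
 Together, these lifts give a morphism
$\bigoplus_\beta L_{\beta+1}/L_\beta\to\bigoplus_iN_i$ whose composition
with~$\pi$ is an isomorphism.
\end{proof}

\Section{Topological Rings of Points and Lines} \label{construction-secn}

 This section describes the construction behind both counterexamples.
 It was suggested by the Roelcke--Dierolf presentation of an incomplete
topological group as the image of a complete one under a summation map;
see~\cite{RD} and~\cite[Theorem~3.1]{Pex}.

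 Let $Y$ be a set of \emph{points} and $X$ be a nonempty family of
subsets of $Y$, called \emph{lines}.
 Suppose given a class of \emph{small} subsets of $Y$ which contains all
the lines and finite sets, and is closed under subsets and finite unions.
 We impose two conditions:
\begin{itemize}
\item[(L1)] no line is covered by finitely many other lines;
\item[(L2)] for every small set $D$ there is a finite set $F\subset X$
such that no line $x\notin F$ is covered by $D$ together with finitely
many lines different from~$x$.
\end{itemize}
 Thus (L1) says that one can take $F=\varnothing$ for $D=\varnothing$.

 Fix a field~$k$, and let $V=k^{(X)}$ be the vector space with basis~$X$.
 The ring $B$ of row-finite $X\times X$ matrices acts on $V$ on the right,
so that $xb$ is the row of $b\in B$ indexed by~$x$.
 Let $\PP$ be the space of all $Y\times X$ matrices over~$k$ having, for
each small set $D$, only finitely many nonzero entries in the rows
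indexed by~$D$.
 Let $\PP_D\subset\PP$ consist of the matrices in which these rows
vanish.
 Matrix multiplication makes $\PP$ a right $B$-module with
submodules~$\PP_D$.

 Define $\sigma\colon\PP\to B$ by summation along the lines:
$$
 \sigma(p)_{x,x'}=\sum\nolimits_{y\in x}p_{y,x'}.
$$
 This is a well-defined map of right $B$-modules, as the lines are small.
 Consequently, the product
$$
 p\cdot q=p\,\sigma(q)
$$
on $\PP$ is associative, and $\sigma$ is multiplicative.
 Let $\R=k\oplus\PP$ be the algebra obtained by adjoining a unit, and
extend~$\sigma$ to a unital homomorphism $\R\to B$.
 Then $V$ and $k=\R/\PP$ are right $\R$-modules.

\begin{lem}
 The right ideals\/ $\PP_D$ form a base of neighborhoods of zero
making\/ $\R$ a (complete, separated) topological ring.
 The modules $V$ and~$k$ are discrete.
\end{lem}

\begin{proof}
 We have $\PP/\PP_D=k^{(D\times X)}$, and $\PP$ is the projective limit
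of these spaces by its definition.
 So $\R$ is complete and separated.
 Since the $\PP_D$ are right ideals, continuity of the product reduces to
that of the left multiplications.
 Given $p\in\PP$ and a small set $D$, let $E\subset X$ be the finite set
of columns containing the nonzero entries of~$p$ in the rows from~$D$.
 Let $D'$ be the union of $D$ and the lines from~$E$.
 For $q\in\PP_{D'}$, the rows of $\sigma(q)$ indexed by $E$ vanish.
 Hence $(c+p)\cdot\PP_{D'}\subset\PP_D$ for all $c\in k$.

 Finally, $\PP_x$ annihilates the basis vector $x\in V$, and
$\PP_\varnothing=\PP$ annihilates~$k$.
\end{proof}

\begin{lem} \label{interpolation}
 Let $D$ and $F$ be as in~\textup{(L2)}, and let $E\subset X$ be finite.
 Given vectors $v_x\in V$, \,$x\in E$, with $v_x=0$ for $x\in E\cap F$,
there exists $q\in\PP_D$ such that $x\sigma(q)=v_x$ for all $x\in E$.
\end{lem}

\begin{proof}
 On each line $x\in E\setminus F$, choose a point~$y_x$ lying neither in
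$D$ nor on another line from~$E$.
 Let the row of~$q$ indexed by~$y_x$ be~$v_x$, and let the other rows be
zero.
\end{proof}

\begin{prop} \label{coperfect}
 The topological ring\/ $\R$ satisfies~\textup{(v)}.
 It has exactly two simple discrete modules up to isomorphism, namely,
$k$ and~$V$.
\end{prop}

\begin{proof}
 Lemma~\ref{interpolation} for $D=F=\varnothing$ shows that $v\PP=V$ for
all $0\ne v\in V$.
 So $V$ is simple and not isomorphic to~$k$.
 The decomposition into rows gives an exact sequence of $\R$-modules
$$
 0\rarrow\PP/\PP_D\cong V^{(D)}\rarrow\R/\PP_D\rarrow k\rarrow0.
$$
 Every cyclic discrete module is a quotient of some $\R/\PP_D$.
 This proves the second assertion, and reduces the first one to
coperfectness of the modules $\R/\PP_D$.

 Fix $D$, choose $F$ as in~(L2), and put
$$
 \K=\{u\in\PP\mid x\sigma(u)=0\text{ for all }x\in F\}.
$$
 The module $\R/\K$ embeds into $k\oplus V^F$, so it has finite length.
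 We claim that
\begin{equation} \label{key}
 \K\subset(1+p)\cdot\R+\PP_D\qquad\text{for every $p\in\PP$.}
\end{equation}
 Indeed, let $u\in\K$, and let $E$ be the finite set of columns
containing the nonzero entries of~$p$ in the rows from~$D$.
 By Lemma~\ref{interpolation}, there is $q\in\PP_D$ with
$x\sigma(q)=x\sigma(u)$ for all $x\in E$.
 Then $p\cdot(u-q)\in\PP_D$, and therefore
$(1+p)\cdot(u-q)\equiv u$ modulo~$\PP_D$.

 Consider a descending chain of cyclic submodules in $\R/\PP_D$.
 If one of its terms lies in the semisimple module $\PP/\PP_D$, then this
term has finite length, and the chain terminates.
 Otherwise, every term has a generator of the form $1+p$.
 By~\eqref{key}, the preimages of all the terms in $\R$ contain~$\K$.
 As $\R/\K$ has finite length, the chain terminates in this case too.
\end{proof}

\Section{Two Counterexamples}

 We apply the construction of Section~\ref{construction-secn} first to
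an affine plane and then to a rectangular grid.
 The field~$k$ is arbitrary.

\begin{thm} \label{plane}
 There is a topological $k$-algebra\/ $\R$ of dimension and
weight~$\aleph_1$ which satisfies~\textup{(v)} but
not~\textup{(iii$^\flat$)}.
 It is von~Neumann regular and has a faithful simple discrete module;
in particular, $\HH(\R)=0$.
\end{thm}

\begin{proof}
 Let $Y$ be the affine plane over some field of cardinality~$\aleph_1$,
and $X$ be the set of all its lines.
 Call a set small if it lies in the union of a countable set and finitely
many lines.
 Lines are uncountable and two of them share at most one point, so
(L1) and~(L2) hold.
 By Proposition~\ref{coperfect}, $\R$ satisfies~(v).

 Since countable sets are small, every matrix in $\PP$ has only finitely
many nonzero entries.
 So $\dim_k\R=\aleph_1$.
 Enumerate $Y$ by~$\omega_1$.
 The unions of a proper initial segment with finitely many lines are
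cofinal among the small sets, so the weight is at most~$\aleph_1$.

 Any countable set of nonzero elements of $\R$ is disjoint from $\PP_D$
for a suitable countable set~$D$.
 So a zero-convergent family has only finitely many nonzero members.
 As $\R$ is not discrete, its weight is uncountable.
 Moreover, $\R[[T]]=\R^{(T)}$ for all sets~$T$.
 Hence left $\R$-contramodules are just left $\R$-modules, and
condition~(iii$^\flat$) does not change if $\R$ is given the discrete
topology.
 By Theorem~\ref{known} for this discrete ring, (iii$^\flat$) would imply
the descending chain condition on principal right ideals.

 Choose distinct parallel lines $x_1$, $x_2$,~\dots\ and points
$y_n\in x_n$.
 Let $e_n\in\PP$ be the matrix unit in the position $(y_n,x_n)$.
 Since $y_m\in x_n$ only for $m=n$, the elements~$e_n$ are nonzero
orthogonal idempotents.
 The right ideals $(1-e_1-\dotsb-e_n)\R$ decrease strictly, so
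(iii$^\flat$) fails.

 Let $0\ne p\in\PP$.
 The nonzero rows of~$p$ are indexed by finitely many points, and some
line passes through exactly one of them.
 Hence $\sigma(p)\ne0$.
 The operators $\sigma(p)$ have finite rank while $V$ is
infinite-dimensional, so $\sigma$ is injective on the whole of~$\R$.
 Thus $V$ is faithful.

 To prove regularity, choose $b\in B$ with
$\sigma(p)b\sigma(p)=\sigma(p)$.
 Only finitely many rows of~$b$ enter this equation.
 By Lemma~\ref{interpolation}, we can take $b=\sigma(q)$ with $q\in\PP$,
and then $p\cdot q\cdot p=p$.
 So the ideal $\PP$ and the quotient ring $\R/\PP=k$ are regular, and
hence $\R$ is regular~\cite[Lemma~1.3]{Goo}.
\end{proof}

\begin{cor} \label{as-answer}
 There is a module of dimension~$\aleph_1$ over~$k$, over some
$k$-algebra $A$, which is\/ $\Sigma$-coperfect over its endomorphism ring
and is not a direct sum of indecomposable modules.
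 So the answer to Question~\textup{\ref{as-question}} is negative.
 If $k$ is uncountable, one can take the free algebra
$A=k\langle t_1,t_2,t_3\rangle$.
\end{cor}

\begin{proof}
 Apply Theorem~\ref{dictionary}(a) to the ring of Theorem~\ref{plane}
and a base of cardinality~$\aleph_1$.
 The resulting module $M$ has dimension~$\aleph_1$.
 It is $\Sigma$-coperfect over $\R$ and has no perfect decomposition, by
Theorem~\ref{dictionary}(b,c).
 The projectors of any direct sum decomposition of $M$ converge to zero,
so only finitely many of them are nonzero.
 If the summands were indecomposable, then $1\in\R$ would be a finite sum
of orthogonal primitive idempotents.
 A regular ring with this property is semisimple Artinian, which
$\R$ is not.

 Next, the $\R$-linear maps of the form $M\to\R/\J\to\R/\I\to M$, where
the outer arrows are the coordinate projections and inclusions, span
a space of dimension at most~$\aleph_1$.
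 Let $(a_i)_{i<\omega_1}$ be a spanning family.
 On any finite subset of $M$, any element of $\End_\R(M)$ agrees with
a linear combination of the~$a_i$.
 So the $k$-linear maps commuting with all the~$a_i$ are exactly
the elements of~$\R$.

 For uncountable~$k$, choose distinct scalars $(c_i)_{i<\omega_1}$, and
let $M'=\bigoplus_{i<\omega_1}M_i$ be a direct sum of copies of~$M$.
 Let $t_1$ act on $M_i$ by~$c_i$, let $t_2$ map $M_i$ to $M_0$
identically, and let $t_3$ map $M_i$ to $M_0$ by~$a_i$.
 An endomorphism of $M'$ preserves every $M_i$ because of~$t_1$, acts on
all of them in the same way because of~$t_2$, and comes from $\R$
because of~$t_3$.
 So $M'$ has the same topological endomorphism ring $\R$, and the first
paragraph applies to it.
\end{proof}

\begin{thm} \label{grid}
 For every infinite cardinal~$\lambda$ there is a topological $k$-algebra
of weight~$\lambda^+$ which satisfies \textup{(iii$_\lambda$)} and is not
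topologically left perfect.
 In particular, \textup{(iii$^\flat$)} does not imply~\textup{(iv)} for
rings of weight~$\aleph_1$.
\end{thm}

\begin{proof}
 For a nonempty set $Z$, put $Y=Z\times\lambda$.
 Take the sets $\{z\}\times\lambda$ as the lines, so that $X$ is
identified with~$Z$.
 Call a set small if it is covered by finitely many lines and finitely
many sets $Z\times\{i\}$, \,$i<\lambda$.
 The lines are infinite and disjoint, and each meets $Z\times\{i\}$ in one
point, so (L1) and~(L2) hold.
 Denote the resulting topological ring by~$\R(Z)$.
 It satisfies~(v) by Proposition~\ref{coperfect}.

 If $|Z|\le\lambda$, then $\R(Z)$ is topologically left perfect.
 Indeed, choose an injection $\iota\colon Z\to\lambda$.
 Let $e$ be the matrix with the entry~$1$ in the positions
$((z,\iota(z)),z)$, \,$z\in Z$, and zeros elsewhere.
 Then $e\in\PP$ and $\sigma(e)=1$, so $1-e$ has rank one at~$k$.
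 Any matrix unit in $\PP$ has rank one at~$V$.
 Hence Theorem~\ref{criterion} applies.

 Now let $\R=\R(\lambda^+)$.
 The set of points is the union of $\lambda$ small sets, so every
$p\in\PP$ has at most~$\lambda$ nonzero entries.
 Hence $\sigma(p)$ is never a nonzero scalar matrix.
 This means that no element of $\R$ has rank one at~$k$.
 By Theorem~\ref{criterion}, $\R$ is not topologically left perfect.

 Let us check the assumptions of Lemma~\ref{local-lemma}.
 The first one holds because the $\lambda$ open right ideals
$\PP_{\lambda^+\times\{i\}}$ have zero intersection.
 Given at most~$\lambda$ elements of $\R$, there is a nonempty set
$Z\subset\lambda^+$ with $|Z|\le\lambda$ such that their components in
$\PP$ are supported in $(Z\times\lambda)\times Z$.
 All the elements with such support form a closed subring, topologically
isomorphic to~$\R(Z)$.
 This gives the second assumption.
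 So $\R$ satisfies~(iii$_\lambda$).

 The weight of $\R$ is at most~$\lambda^+$ by construction, and it
exceeds~$\lambda$ by Theorem~\ref{weight}.
\end{proof}

\Section{Covers and Perfect Decompositions}

 In this section we answer Question~\ref{enochs-question}.
 A morphism $p\colon E\to L$ with $E\in\Add(M)$ is
an \emph{$\Add(M)$-precover} if every morphism to $L$ from a module in
$\Add(M)$ factors through~$p$.
 It is a \emph{cover} if, in addition, every endomorphism~$f$ of $E$ with
$pf=p$ is invertible.
 Precovers always exist, and the class $\Add(M)$ is \emph{covering} if
covers always exist.
 Morphisms are written on the left here.

 A submodule $\bigoplus_{i\in I}N_i\subset N$ is a \emph{local direct
summand} if all its finite subsums are direct summands of~$N$.
 We use the following known result~\cite{GG}, \cite[Theorem~1.1]{AS}:
a module $M$ has a perfect decomposition if and only if every local
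direct summand of a module from $\Add(M)$ is a direct summand.

\begin{thm} \label{enochs}
 For any module $M$ over any ring, the following conditions are
equivalent:
\begin{enumerate}
\item $M$ has a perfect decomposition;
\item $\Add(M)$ is closed under direct limits;
\item $\Add(M)$ is covering;
\item every direct limit of modules from\/ $\Add(M)$ has
an\/ $\Add(M)$-cover.
\end{enumerate}
\end{thm}

\begin{proof}
 The implication (1)\,$\Longrightarrow$\,(2) is contained
in~\cite[Theorem~1.4]{AS}.
 The implication (2)\,$\Longrightarrow$\,(3) is Enochs' theorem that
a precovering class closed under direct limits is
covering~\cite[Theorem~5.31]{GT}, and (3)\,$\Longrightarrow$\,(4) is
obvious.

 Assume~(4).
 Let $K=\bigoplus_{\alpha<\lambda}N_\alpha$ be a local direct summand of
a module $N\in\Add(M)$, where $\lambda$ is a cardinal.
 We prove that $K$ is a direct summand by induction on~$\lambda$.
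 So we can assume that $\lambda$ is infinite and that, for every
$\gamma<\lambda$, there is a projection~$\pi_\gamma$ of $N$ onto
$K_\gamma=\bigoplus_{\alpha<\gamma}N_\alpha$.

\smallskip
 \emph{The tree module.}
 The following construction is a variant of the one
in~\cite[Lemma~A.1]{Sar}, which goes back to Eklof and Shelah~\cite{ES}.
 Put $\mu=\lambda+|M|+|N|$, and define cardinals
$$
 \kappa_\alpha=2^{\mu+\sum_{\beta<\alpha}\kappa_\beta}
 \quad(\alpha<\lambda),\qquad
 \kappa=\sum\nolimits_{\alpha<\lambda}\kappa_\alpha.
$$
 Consider the sets of sequences $T=\prod_{\alpha<\lambda}\kappa_\alpha$
and $T_\alpha=\prod_{\beta\le\alpha}\kappa_\beta$.
 Then $|T_\alpha|\le\kappa_{\alpha+1}\le\kappa$, while $|T|>\kappa$ by
K\"onig's inequality.

 The module $D=\bigoplus_{\alpha<\lambda}N_\alpha^{(T_\alpha)}$ belongs
to $\Add(M)$ and has cardinality at most~$\kappa$.
 For $\eta\in T$, let $j_\eta\colon K\to D$ map each $N_\alpha$
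identically onto its copy indexed by the restriction of~$\eta$
in~$T_\alpha$.
 Let $L$ be the module obtained from $D$ by attaching a copy of $N$
along~$j_\eta$ for every $\eta\in T$.
 In other words, $L$ is universal among modules equipped with morphisms
$$
 \delta\colon D\rarrow L,\qquad \nu_\eta\colon N\rarrow L,\qquad
 \text{such that \ $\nu_\eta|_K=\delta j_\eta$ for all $\eta\in T$.}
$$
 It is the sum of the submodules $\nu_\eta(N)$.

 For each $\eta\in T$ we define a morphism $\rho_\eta\colon L\to N$.
 For a sequence~$\zeta$ in $T$ or in some $T_\alpha$, let $\gamma(\zeta)$
be the first coordinate in which $\zeta$ differs from~$\eta$.
 If there is none, put $\gamma(\zeta)=\lambda$, and set
$\pi_\lambda=\id_N$.
 On the copy of $N$ or $N_\alpha$ indexed by~$\zeta$, let $\rho_\eta$ act
by~$\pi_{\gamma(\zeta)}$.
 To check the relations, let $\zeta\in T$ have the restriction
$\zeta'\in T_\alpha$.
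 If $\gamma(\zeta)\le\alpha$, then $\gamma(\zeta')=\gamma(\zeta)$.
 Otherwise, both $\pi_{\gamma(\zeta)}$ and $\pi_{\gamma(\zeta')}$ are
the identity on~$N_\alpha$.
 So $\rho_\eta$ is well-defined, and
\begin{equation} \label{retractions}
 \rho_\eta\nu_\eta=\id_N,\qquad
 \rho_\eta\nu_\zeta(N)=K_{\gamma(\zeta)}\subset K
 \quad\text{for $\zeta\ne\eta$.}
\end{equation}
 In particular, for any $l\in L$ one has $\rho_\eta(l)\in K$ for all but
finitely many~$\eta$.

 The module $L$ is the directed union of the submodules
$L_F=\sum_{\zeta\in F}\nu_\zeta(N)$ over the finite nonempty sets
$F\subset T$.
 Given $\eta\notin F$, let $\gamma$ be the largest of the ordinals
$\gamma(\zeta)$, \,$\zeta\in F$.
 Then $\nu_\eta(K_\gamma)\subset L_F$ and
$\rho_\eta(L_F)\subset K_\gamma$, whence
$L_{F\cup\{\eta\}}=L_F\oplus\nu_\eta(\ker\pi_\gamma)$.
 By induction on $|F|$, all the $L_F$ belong to $\Add(M)$.
 So (4) provides a cover $p\colon E\to L$.

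\smallskip
 \emph{The splitting.}
 Choose $d\colon D\to E$ with $pd=\delta$.
 Present $E$ as a direct summand of a module $M^{(Z)}$.
 Then $d(D)\subset M^{(Z')}$ for some $Z'\subset Z$ with
$|Z'|\le\kappa$.
 The coordinate projection onto $M^{(Z')}$, followed by the projection
onto $E$, restricts to an endomorphism~$c$ of $E$ such that
$$
 cd=d\qquad\text{and}\qquad|c(E)|\le\kappa.
$$
 Since $|T|>\kappa$, the observation following~\eqref{retractions} yields
an $\eta\in T$ with $\rho_\eta pc(E)\subset K$.
 Put $g=\rho_\eta pc\colon E\to K$.
 Then $gdj_\eta=\rho_\eta\delta j_\eta=\id_K$.

 Choose $u\colon N\to E$ with $pu=\nu_\eta$, and put
$t=u|_K-dj_\eta\colon K\to E$.
 We have $pt=0$, so $p(\id_E+tg)=p$.
 As $p$ is a cover, $\id_E+tg$ is invertible.
 Consequently,
$$
 gu|_K=\id_K+gt
$$
is invertible as well, with the inverse $\id_K-g(\id_E+tg)^{-1}t$.
 Thus $(gu|_K)^{-1}gu$ is a retraction of $N$ onto~$K$.
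\end{proof}

\Section{Characterizations of Topologically Perfect Rings}
\label{summary-secn}

 We can now extend the list of equivalent conditions
in~\cite[Theorem~14.1]{PS} and decide all the remaining implications
in Theorem~\ref{known}.
 Denote by $\Mat_Y(\R)$ the ring of $Y\times Y$ matrices over $\R$ with
zero-convergent rows.
 A ring is \emph{semiregular} if it is von~Neumann regular modulo its
Jacobson radical and idempotents lift modulo the radical.

\begin{thm}
 Let\/ $\R$ be a topological ring of weight~$\lambda$, and let $M$ be any
module with\/ $\End_A(M)^\rop\cong\R$ as a topological ring.
 Then each of the following conditions is equivalent to
\textup{(i)--(iv)}:
\begin{enumerate}
\item $\HH$ is topologically left T-nilpotent and\/ $\R/\HH$ is
topologically semisimple;
\item nonzero discrete modules have simple submodules, and\/ $\R$ has
an element of rank one at every simple discrete module;
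\item $\R$ satisfies~\textup{(iii$_\lambda$)};
\item $\Add(M)$ is closed under direct limits;
\item $\Add(M)$ is covering;
\item the ring\/ $\Mat_Y(\R)$ is semiregular for every set~$Y$.
\end{enumerate}
\end{thm}

\begin{proof}
 For (1) and~(2), see Theorem~\ref{criterion}.
 For~(3), see Theorems~\ref{known} and~\ref{weight}.
 For (4) and~(5), combine Theorems~\ref{dictionary}(b) and~\ref{enochs}.
 Finally, $\Mat_Y(\R)$ is the opposite ring to $\End_A(M^{(Y)})$.
 It is known in ZFC that these rings are all semiregular when $M$ has
a perfect decomposition, and that their semiregularity implies~(5);
see the first paragraph of the proof of~\cite[Corollary~2.3]{Sar}.
\end{proof}

\begin{thm}
 None of the implications
$$
 \textup{(iv)}\Longrightarrow\textup{(iii$^\flat$)}\Longrightarrow
 \textup{(v)}\Longrightarrow\textup{(vi)}
$$
can be reversed in general.
 For each of the first two, the least weight of a counterexample to
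the converse is~$\aleph_1$.
 All three are equivalences for topological rings with a base of open
two-sided ideals.
\end{thm}

\begin{proof}
 Counterexamples of weight~$\aleph_1$ to the first two converses are
given by Theorems~\ref{grid} and~\ref{plane}.
 In countable weight, (v) implies~(iv) by~\cite[Theorem~12.4]{PS}.

 For the third converse, take $M=\mathbb Z^{(\omega)}$ and
$\R=\End_{\mathbb Z}(M)^\rop$ (cf.~\cite[Remark~14.6]{PS}).
 Every neighborhood of zero contains a split epimorphism $M\to M$.
 So $\R$ has no proper open two-sided ideals, and (vi) holds.
 The cyclic $\R$-submodules $2^nM\subset M$ decrease strictly, so
(v) fails.

 The last assertion is Theorem~\ref{properfect}.
\end{proof}

\bigskip
\begin{thebibliography}{99}

\bibitem{AS}
 L.~Angeleri H\"ugel, M.~Saor\'\i n.
 Modules with perfect decompositions.
\textit{Math.\ Scand.} \textbf{98} (2006), 19--43.

\bibitem{Bas}
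 H.~Bass.
 Finitistic dimension and a homological generalization of semi-primary
rings.
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{95} (1960), 466--488.

\bibitem{BP}
 S.~Bazzoni, L.~Positselski.
 Covers and direct limits: a contramodule-based approach.
 arXiv:1907.05537.

\bibitem{BPS}
 S.~Bazzoni, L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Projective covers of flat contramodules.
 arXiv:1911.11720.

\bibitem{CP}
 M.~Cort\'es-Izurdiaga, A.~Poveda.
 Almost free modules, perfect decomposition and Enochs's conjecture.
 arXiv:2407.20363.

\bibitem{Dis}
 F.~Dischinger.
 Sur les anneaux fortement $\pi$-r\'eguliers.
\textit{C.~R.\ Acad.\ Sci.\ Paris, S\'er.~A} \textbf{283} (1976),
571--573.

\bibitem{ES}
 P.~C.~Eklof, S.~Shelah.
 On the existence of precovers.
\textit{Illinois J.\ Math.} \textbf{47} (2003), 173--188.

\bibitem{GT}
 R.~G\"obel, J.~Trlifaj.
\textit{Approximations and endomorphism algebras of modules}.
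 Second edition, De Gruyter, 2012.

\bibitem{GG}
 J.~L.~G\'omez Pardo, P.~A.~Guil Asensio.
 Big direct sums of copies of a module have well behaved indecomposable
decompositions.
\textit{J.~Algebra} \textbf{232} (2000), 86--93.

\bibitem{Goo}
 K.~R.~Goodearl.
\textit{Von Neumann regular rings}.
 Pitman, 1979.

\bibitem{Ppp}
 L.~Positselski.
 Contramodules over pro-perfect topological rings.
\textit{Forum Math.} \textbf{34} (2022), 1--39.
 arXiv:1807.10671.

\bibitem{Pex}
 L.~Positselski.
 Exact categories of topological vector spaces with linear topology.
 arXiv:2012.15431.

\bibitem{PS}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Topologically semisimple and topologically perfect topological rings.
\textit{Publ.\ Mat.} \textbf{66} (2022), 457--540.
 arXiv:1909.12203.

\bibitem{PS2}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Topologically semiperfect topological rings.
 arXiv:2201.03488.

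\bibitem{RD}
 W.~Roelcke, S.~Dierolf.
\textit{Uniform structures on topological groups and their quotients}.
 McGraw-Hill, 1981.

\bibitem{Sar}
 J.~\v Saroch.
 Enochs' conjecture for small precovering classes of modules.
 arXiv:2109.15016.

\bibitem{Zh}
 C.~Zhang.
 A counterexample to Enochs' conjecture under $V=L$.
 arXiv:2609.25495.

\bibitem{Zie}
 M.~Ziegler.
 Model theory of modules.
\textit{Ann.\ Pure Appl.\ Logic} \textbf{26} (1984), 149--213.

\end{thebibliography}

\end{document}
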